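# Spectral densities of translation-invariant quantum chains in energy windows of vanishing width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the energy levels of a ring of $n$ interacting quantum systems, without disorder, in windows whose width tends to zero as $n$ grows. The count is given by the thermodynamic saddle-point formula, with vanishing relative error. For chains with a conserved energy current, including the Heisenberg, XYZ and transverse-field Ising chains, this holds for widths much larger than $(\ln n)/n$, at every interior energy density. For any linear family of chains whose coupling does more than rescale the free energy, it holds for almost every coupling and widths $n^{-\gamma}$, $\gamma<1/5$. A smaller exponent may be needed at a discrete set of energy densities.

## I. Introduction

A chain of $n$ interacting quantum systems has exponentially many levels in an energy range of order $n$. They can rarely be computed one by one, so one asks how many lie in a given window. Hartmann, Mahler and Hess [1] used a central limit theorem to write the density of states as a sum of Gaussians, and derived a corresponding partition sum. Their convergence is weak. It controls windows of width of order $\sqrt n$ near the centre of the spectrum.

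The Gaussian law was later studied in [2]. The best error bounds we know are those of Cramer, Brandão, Guţă, Alhambra and Scandi [3]. They are $O(n^{-1/2})$ for product states, including the normalized trace, and $O(n^{-1/2}\ln^2 n)$ for Gibbs states of chains. A window of unit width has probability of order $n^{-1/2}$, so these bounds determine the count only if the width tends to infinity. Large deviation theory [4] gives its exponential order. Equivalence of ensembles is known for narrow shells [5–7], but it does not give the number of levels in a prescribed window.

Here we obtain that number for windows that shrink as a power of $n$. To our knowledge this is the first such result for translation-invariant interacting chains with noncommuting terms. It cannot hold for every chain, since the classical Ising chain has equally spaced levels.

The general strategy of tilting and Fourier inversion is classical [8,9], as is the use of Diophantine conditions to reach small windows [10,11]. The difficulty is that the characteristic function of the energy does not factorize, and must be bounded at times that grow with $n$. We show that it can be large only if the spectrum of a much shorter ring lies close to an arithmetic progression. We then exclude this in two ways: by ballistic transport, and by showing that such a spectrum cannot follow a change of the coupling.

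Sections II and III contain the notation and the theorems, and Section IV the preliminary estimates. Section V reduces the spectral density to a bound on partition sums, which Section VI proves. Section VII treats examples, Section VIII discusses limitations, and Section IX summarizes.

## II. Model and notation

Consider a ring of $n$ sites of dimension $d$, with nonzero Hamiltonian
$$H_n=\sum_{x=1}^n h_x . \tag{1}$$
Here $h_x$ is a copy, on sites $x,x+1$, of a fixed traceless Hermitian operator $h$. Let $N_n(I)$ be the number of eigenvalues in $I$, with multiplicity, and let $Z_n(z)=\operatorname{Tr}e^{-zH_n}$.

For real $\beta$ of either sign, $\rho$ is the Gibbs state and $\langle\cdot\rangle$ its expectation. We write $\|A\|_\rho^2=\langle A^\dagger A\rangle$ and $A(t)=e^{itH}Ae^{-itH}$, and define
$$\varphi_n(t)=\frac{Z_n(\beta+it)}{Z_n(\beta)},\qquad \eta_n(t)=\sqrt{1-|\varphi_n(t)|^2}. \tag{2}$$
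Let $p(\beta)=\lim n^{-1}\ln Z_n(\beta)$ and $e(\beta)=-p'(\beta)$. We will see that $p$ is analytic and $p''>0$. Thus $e(\beta)$ runs through all energy densities strictly between the lowest and the highest.

We also consider families $H(\lambda)=H^0+\lambda H^1$, where $H^0,H^1$ are linearly independent and of the form (1). Their cumulants per site at infinite temperature, $\kappa_j(\lambda)=(-\partial_\beta)^jp(0,\lambda)$, are polynomials in $\lambda$. Constants $c,C>0$ are uniform for $\beta,\lambda$ in compact sets, and all rings are taken sufficiently long.

We use two known locality results.

* **Lieb–Robinson bound** [12]. Let $A$ be supported in an arc $X$. Keeping only the terms of $H$ within distance $r$ of $X$ changes $A(t)$ in norm by at most
$$C|X|\,\|A\|\,e^{v|t|-r}. \tag{3}$$
* **Clustering** [13, Theorem 1]. In the Gibbs state of an open chain of any length, operators at distance $r$ satisfy
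$$|\langle AA'\rangle-\langle A\rangle\langle A'\rangle|\le C\|A\|\|A'\|e^{-c\sqrt r}. \tag{4}$$

## III. Local limit theorem

For $E=ne(\beta)$ put
$$\mathcal D_n(E)=\frac{e^{np(\beta)+\beta E}}{\sqrt{2\pi n\,p''(\beta)}}. \tag{5}$$
We say that the *local law holds with resolution $1/T$* on a compact set $\mathcal B\subset\mathbb R$ if
$$N_n([E,E+\delta])=\mathcal D_n(E)\left[\int_0^\delta e^{\beta u}\,du+O\!\left(\frac1T\right)\right] \tag{6}$$
uniformly for $\beta\in\mathcal B$ and $0\le\delta\le1$. The relative error is then $O(1/(T\delta))$. In particular, gaps between consecutive levels in this energy range are $O(1/T)$.

**Theorem 1.** Suppose that $\kappa_j/\kappa_2^{j/2}$ depends on $\lambda$ for some $j\ge3$.

(a) For Lebesgue almost every $\lambda$ there is a locally finite set $\mathcal E\subset\mathbb R$ such that (6) holds with $T=n^\gamma$, for every $\gamma<1/5$, on every compact set disjoint from $\mathcal E$.

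(b) For all $\lambda$ outside a set of Hausdorff dimension zero, and every compact $\mathcal B$, (6) holds with $T=n^\gamma$ for some $\gamma>0$.

The hypothesis fails only if $p(\beta,\lambda)$ is a function of $\beta\sqrt{\kappa_2(\lambda)}$ alone, so that $\lambda$ merely changes the unit of energy in the thermodynamics.

**Theorem 2.** Let $j_x=i[h_{x-1},h_x]$. Suppose that the energy current $J_n=\sum_x j_x$ is nonzero and commutes with $H_n$ for all large $n$. Then (6) holds with $T=n/\ln n$ on every compact set.

In higher dimension we treat the centre of the spectrum.

**Theorem 3.** Let $H(\lambda)$ be a translation-invariant nearest-neighbour family as above on a $\nu$-dimensional cubic torus with $n$ sites. Suppose that $\kappa_{k+1}/\kappa_2^{(k+1)/2}$ depends on $\lambda$. For almost every $\lambda$ and every $\gamma<1/[\nu(k+2)]$,
$$N_n([E,E+\delta])=\frac{d^n}{\sqrt{2\pi n\kappa_2}}\left[\delta\,e^{-E^2/2n\kappa_2}+O(n^{-\gamma})\right] \tag{7}$$
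uniformly for $E\in\mathbb R$ and $0\le\delta\le1$.

## IV. Locality and analyticity

The three lemmas of this section are known in substance. Quasi-locality and analyticity go back to Araki [14], a polymer proof of zero-freeness appears in [15], and an extensive variance bound in [16]. We prove the versions for rings that we need.

**Lemma 1.** Let $\mathcal K$ be a sum of nearest-neighbour terms and $V$ an operator on one bond, all of norm at most $\alpha$ and not necessarily Hermitian. Then $e^{-\mathcal K}Ve^{\mathcal K}$, $F=e^{-(\mathcal K+V)}e^{\mathcal K}$ and $F^{-1}$ each have an expansion $\sum_{r\ge0}F_r$. The part $F_r$ is supported within distance $r$ of the bond, depends only on the terms there, and has norm at most $C(\alpha)e^{-r}$.

*Proof.* In the $m$-fold commutator of $\mathcal K$ with $V$, each new term must overlap the arc built so far. There are at most $\binom mr2^r(r+1)^{m-r}$ sequences in which $r$ terms extend the arc. Each contributes at most $\alpha(2\alpha)^m$. Dividing by $m!$ and summing over $m$ bounds the $r$-th part of $e^{-s\mathcal K}Ve^{s\mathcal K}$, $|s|\le1$, by
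$$\alpha(4\alpha)^re^{2\alpha(r+1)}/r!.$$
Hence the weighted norm $\sum_re^r\|F_r\|$ of this expansion is bounded. That norm is submultiplicative, so the Dyson series for $F'(s)=-F(s)e^{-s\mathcal K}Ve^{s\mathcal K}$ converges in it. For $F^{-1}$, exchange $\mathcal K$ and $\mathcal K+V$. ∎

For Hermitian terms, the lemma applied to $\mathcal K/2$ and $V/2$ gives $e^{-(\mathcal K+V)}=e^{-\mathcal K/2}F^\dagger Fe^{-\mathcal K/2}$. So if $\rho'$ is the Gibbs state after removing a bounded number of bonds, then
$$c\rho'\le\rho\le C\rho'. \tag{8}$$

**Lemma 2.** Given $\beta$ and $h$, there is $\varepsilon>0$ such that $\operatorname{Tr}\exp(-\sum_x\tilde h_x)\ne0$ for all large $n$ and all two-site operators with $\|\tilde h-\beta h\|\le\varepsilon$.

*Proof.* We choose in turn a small $\vartheta$, a large $w$, a much larger $b$, and $\varepsilon$. Cut the ring into blocks of $b$ to $2b$ sites. Let $\mathcal K=\sum\tilde h_x$, and let $\mathcal K_i$ be its part inside block $i$. Restoring the cut bonds one at a time gives
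$$e^{-\mathcal K}=F^{(m)}\cdots F^{(1)}\bigotimes_ie^{-\mathcal K_i}.$$
Split each $F^{(i)}$ into a *core* $\sum_{r\le w}F^{(i)}_r$ and *tails* $F_r^{(i)}$, $r>w$.

Put $\varrho_i=e^{-\mathcal K_i}/\operatorname{Tr}e^{-\mathcal K_i}$. By (4) and continuity in $\tilde h$, we can arrange that $\|\varrho_i\|_1\le2$. We can also arrange that the restriction of $\varrho_i$ to the $w+1$ sites at each end of the block is the product of the two marginals, plus a remainder of trace norm at most $\vartheta$.

Expand $\operatorname{Tr}(F^{(m)}\cdots F^{(1)}\bigotimes\varrho_i)$ by choosing the core or a tail at each cut. Mark all blocks met by a chosen tail. In each other block choose the product or the remainder, and mark the block in the second case. The sum of the terms with a given marked set factorizes. It has one factor for each maximal run of marked blocks, and one factor $\zeta_i$ for each cut between unmarked blocks.

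Up to $O(\vartheta)$, $\zeta_i$ is the ratio of the partition sums of two adjacent blocks with and without their connecting bond. For $\tilde h=\beta h$ this ratio is at least $e^{-|\beta|\|h\|}$. Hence $|\zeta_i|\ge c$, with $c$ independent of $\vartheta,w,b$.

A tail $F_r$ meets at most $2+2r/b$ blocks, and we can ensure that $\sum_{r>w}e^{-r}\vartheta^{-2-2r/b}\le1$. A run of $s$ blocks therefore has a factor of modulus at most $C^{s+1}\vartheta^s$. After division by $\prod\zeta_i$, we have a gas of nonadjacent arcs with activities at most $(C\vartheta)^s$. For small $\vartheta$ its partition function is nonzero by the Kotecký–Preiss criterion [17]. ∎

Consequently $n^{-1}\ln\operatorname{Tr}e^{-aH^0-bH^1}$ is analytic in a fixed complex neighbourhood of each compact set of real $(a,b)$. Its real part is bounded above, so it is uniformly bounded there by the Borel–Carathéodory inequality, after shrinking the neighbourhood. By Vitali's theorem it converges with all derivatives.

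The Taylor coefficients of $n^{-1}\ln Z_n(z)$ at $0$ of order below $n-1$ do not depend on $n$, because only connected clusters of bonds contribute. Apply the Schwarz lemma to the differences of consecutive functions, on a simply connected neighbourhood of a real interval containing $0$. This gives
$$\ln Z_n(z)=np(z)+O(e^{-cn}) \tag{9}$$
near every compact real set.

**Lemma 3.** Let $A=\sum_xe^{iqx}a_x$, where the $a_x$ are translates of a local operator and $q\in(2\pi/n)\mathbb Z$, $|q|\le\pi$.

(a) If $q\neq0$, then $\|A^\dagger A\|_\rho\le Cn$, and hence $\|A\|_\rho^2\le Cn$.

(b) If $\sum_xa_x$ is not a multiple of the identity and $|q|$ is small enough, then $\|A-\langle A\rangle\|_\rho^2\ge cn$.

*Proof.* (a) Open the ring at one bond and drop the terms of $A$ that cross it. This changes $A^\dagger A$ by $O(n)$ in norm. Centre the remaining terms in the open-chain state, and call their sum $A_0$.

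Split each two-point and four-point function at its largest gap and use (4). The expectations of $A_0^\dagger A_0$ and $A_0A_0^\dagger$ are then $O(n)$, and that of $(A_0^\dagger A_0)^2$ is $O(n^2)$. By (8) the same holds on the ring. There $\langle A\rangle=0$, so the constant we subtracted is $O(\sqrt n)$, and (a) follows.

(b) There are bounded single-site operators $s_x$ such that $c_x=[s_x,A]$ has norm at least $c$. By (8), the restriction of $\rho$ to a bounded arc is at least $c\mathbb 1$, so $\|c_x\|_\rho\ge c$.

Put $\Omega=\rho^{1/2}$. On operators with the Hilbert–Schmidt product define
$$X_x\Psi=s_x\Psi-\Psi\,\Omega^{-1}s_x\Omega .$$
Maps of this kind are also used in [18]. They satisfy $X_x\Omega=0$ and $X_x(A\Omega)=c_x\Omega$. So $\Theta=\sum_xX_x^\dagger(c_x\Omega)$ obeys
$$\big(\Theta,(A-\langle A\rangle)\Omega\big)=\sum_x\|c_x\|_\rho^2\ge cn .$$
By Lemma 1, $X_x$ commutes with $X_{x'}^\dagger c_{x'}$ up to $Ce^{-c|x-x'|}$. Since $X_x\Omega=0$, we get $\|\Theta\|_2^2\le Cn$. The Cauchy–Schwarz inequality proves (b). ∎

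Taking $A=H_n$ in (b) shows that $p''>0$. Taylor expansion of $\ln Z_n$ then gives a constant $t_0>0$ such that
$$|\varphi_n(t)|\le e^{-cnt^2}\qquad(|t|\le t_0). \tag{10}$$

## V. Spectral densities

**Proposition 1.** Let $1\le T\le n$. If $|\varphi_n(t)|\le n^{-2}$ for $t_0\le t\le T$ and all $\beta\in\mathcal B$, then (6) holds.

*Proof.* Let $\mu$ be the distribution of $H_n-E$ in the Gibbs state. Its Fourier transform is $\hat\mu(t)=e^{itE}\varphi_n(t)$. Choose a smooth even cutoff $\chi$, supported in $[-t_0,t_0]$ and equal to $1$ on $[-t_0/2,t_0/2]$, and set
$$g(u)=\frac1{2\pi}\int e^{itu}\chi(t)\hat\mu(t)\,dt .$$
This is a real Schwartz function with integral $1$, and $|g|\le Cn^{-1/2}$ by (10). Esseen's smoothing inequality [19] gives
$$\sup_u\left|\mu((-\infty,u])-\int_{-\infty}^ug\right|\le C\int_{-T}^T\frac{|(1-\chi)\hat\mu|}{|t|}\,dt+\frac{C\sup|g|}{T}\le\frac{C}{T\sqrt n}.$$

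By (9) and the choice $E=-np'(\beta)$, up to a factor $1+O(e^{-cn})$ we have
$$\hat\mu(t)=\exp\left[-\tfrac12np''t^2-\tfrac i6np'''t^3+O(nt^4)\right].$$
Odd terms integrate to zero at first order. Laplace's method therefore gives $g(u)=(2\pi np'')^{-1/2}(1+O(1/n))$ for $|u|\le1$. Finally,
$$N_n([E,E+\delta])=Z_n(\beta)e^{\beta E}\int_{[0,\delta]}e^{\beta u}\mu(du).$$
Integration by parts and (9) yield (6). ∎

## VI. Partition sums

### A. From a short ring to a long ring

For independent subsystems, $\varphi_n=\varphi_\ell^{\,n/\ell}$. The following inequality replaces this identity for every interacting chain.

**Proposition 2.** If $\ell$ is a multiple of $16$, $n\ge2\ell$ and $|t|\le c\ell$, then
$$|\varphi_n(t)|\le\exp\left[-c\,\frac n\ell\,\eta_\ell(t)^2\right]+Cne^{-c\ell}. \tag{11}$$

*Proof.* Take two copies of the ring, regarded as one ring with sites of dimension $d^2$. Its operators, with the Hilbert–Schmidt norm, form a Hilbert space that is a tensor product over the sites. Put $\omega=(\rho\otimes\rho)^{1/2}$ and $U=e^{-itH}\otimes\mathbb 1$, so that $\varphi(t)=(U^\dagger\omega,\omega)$. We write $\approx$ for equality up to $Ce^{-c\ell}$.

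Let $I$ be an arc of $\ell$ sites, $B$ its middle $\ell/2$ sites, and $B^+$ its middle $3\ell/4$ sites. Let $S$ exchange the two copies on $B$. By (3), $U^\dagger SU\approx S'$, where $S'$ is evolved with the terms inside $B^+$ only. With $\rho_I$ the Gibbs state of the open chain $I$, define
$$Q=S'-S,\qquad \sigma=(\rho_I\otimes\rho_I)^{1/2},\qquad \Gamma=\|Q\sigma\|_2 .$$
The number $\Gamma$ does not depend on the ring containing $I$.

*The short ring.* Close $I$ into a ring. Let $\bar S$ exchange the copies on the complement of $B$. The full exchange $S\bar S$ commutes with $\omega$ and moves $U$ to the second copy. Hence
$$\|[S\bar S,U]\omega\|_2^2=2-2|\varphi_\ell|^2=2\eta_\ell^2 .$$
Write $[S\bar S,U]=S[\bar S,U]+[S,U]\bar S$. Since $\bar S\omega=S\omega S\bar S$, the second term applied to $\omega$ has norm $\|[S,U]S\omega\|_2=\|[S,U]\omega\|_2$. By translation invariance the first has the same norm. Using (8),
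$$\eta_\ell\le\sqrt2\,\|(U^\dagger SU-S)\omega\|_2\le C\Gamma+Ce^{-c\ell}. \tag{12}$$

*The long ring.* Conjugation by $S$ changes the doubled Hamiltonian $H\otimes\mathbb 1+\mathbb 1\otimes H$ on two bonds only. By Lemma 1, $\omega^{-1}S\omega\approx\tilde S$ for an operator $\tilde S$ of bounded norm supported in $B^+$. The bounded map $Y\Psi=S'\Psi-\Psi\tilde S$ acts only on the sites of $B^+$, and
$$Y(U^\dagger\omega)\approx0,\qquad Y\omega\approx Q\omega .$$

Take $m=\lfloor n/\ell\rfloor$ disjoint translates $I_j$ of $I$, with corresponding $Y_j$ and $Q_j$. Fix $a>0$ with $a\|Y\|^2\le1$. The maps $1-aY_j^\dagger Y_j$ are commuting positive contractions. Let $G_j$ be the product of the first $j$ of them, and put $\psi_j=G_j\omega$. Each factor almost fixes $U^\dagger\omega$, so
$$|\varphi_n(t)|\le\|\psi_m\|_2+Cme^{-c\ell}.$$
Moreover,
$$\|\psi_j\|_2^2\le\|\psi_{j-1}\|_2^2-a\|Y_j\psi_{j-1}\|_2^2 .$$

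Cut the two bonds at the ends of $I_j$. By Lemma 1, $\omega\approx F(\sigma\otimes\sigma_{\rm out})$, where $\sigma_{\rm out}$ is the analogue of $\sigma$ on the complement. The operator $F$ is supported within distance $\ell/16$ of the cuts, and $\|F\|,\|F^{-1}\|\le C$. Left multiplication by $F$ commutes with $G_{j-1}$ and $Q_j$. Therefore
$$\psi_{j-1}\approx F(\sigma\otimes G_{j-1}\sigma_{\rm out}),\qquad Y_j\psi_{j-1}\approx F(Q_j\sigma\otimes G_{j-1}\sigma_{\rm out}).$$
It follows that $\|Y_j\psi_{j-1}\|_2\ge c\Gamma\|\psi_{j-1}\|_2-Ce^{-c\ell}$. With (12),
$$\|\psi_j\|_2^2\le(1-c\eta_\ell^2)\|\psi_{j-1}\|_2^2+Ce^{-c\ell}.$$
Iteration proves (11). ∎

It remains to bound $\eta_\ell$ from below. Let $E_j$ be the levels of the short ring and $P(j)$ their Gibbs weights, and write $P[\cdot]$ for the mean. With $\theta=-\arg\varphi_\ell(t)$,
$$P\big[|e^{-itE_j}-e^{-i\theta}|^2\big]=2-2|\varphi_\ell(t)|\le2\eta_\ell(t)^2. \tag{13}$$
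So $\eta_\ell(t)$ is small only if the levels lie close to a progression of spacing $2\pi/t$.

### B. Conserved current: proof of Theorem 2

We use the familiar fact that a conserved current makes transport ballistic [20]. The continuity equation is $i[H,h_x]=j_x-j_{x+1}$. Since $J$ is conserved, also $i[H,j_x]=f_x-f_{x+1}$ for a local operator $f$. Indeed, expand $i[H,j_x]$ in a product basis: the coefficients of the translates of each string must sum to zero.

On the ring of length $\ell$, let $A$, $A'$, $A''$ be the Fourier sums of $h_x$, $j_x$, $f_x$ with wave number $q>0$. Then
$$i[H,A]=(1-e^{-iq})A',\qquad i[H,A']=(1-e^{-iq})A''.$$
Time evolution preserves $\|\cdot\|_\rho$. Taylor's formula and Lemma 3 give, for small $q$,
$$\|A(t)-A\|_\rho\ge(c\,qt-Cq^2t^2)\sqrt\ell .$$
Fix a small $a>0$. For $t_0\le t\le a\ell/2\pi$ there is an allowed $q$ with $a\le qt\le2a$. For this $q$ we have $\|A(t)-A\|_\rho^2\ge c\ell$.

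For an upper bound, put $z_j=e^{-itE_j}-e^{-i\theta}$. Then
$$\|A(t)-A\|_\rho^2=\sum_{i,j}P(j)\,|A_{ij}|^2\,|z_i-z_j|^2 .$$
The pairs with $|E_i-E_j|>\Lambda$ contribute at most $4\Lambda^{-2}\|[H,A]\|_\rho^2\le C\ell/\Lambda^2$. For the other pairs, $P(j)\le e^{|\beta|\Lambda}P(i)$. By the Cauchy–Schwarz inequality, (13) and Lemma 3(a), they contribute at most
$$2e^{|\beta|\Lambda}\,P[|z|^4]^{1/2}\left(\|A^\dagger A\|_\rho+\|AA^\dagger\|_\rho\right)\le Ce^{|\beta|\Lambda}\,\ell\,\eta_\ell(t).$$
Choosing $\Lambda$ large gives $\eta_\ell(t)\ge c$ for $t_0\le t\le c\ell$.

Now take $\ell\sim n/(C_1\ln n)$, with $C_1$ large, in (11). Then $|\varphi_n(t)|\le n^{-2}$ for $t_0\le t\le cn/\ln n$, and Proposition 1 applies. ∎

### C. Almost every coupling: proof of Theorem 1

Let $y(\beta,\lambda)=\lim\langle H^1\rangle/n$, so that $\partial_\lambda p=-\beta y$. For $k\ge2$ define
$$W_k=e'\,y^{(k)}-e^{(k)}\,y',$$
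with derivatives taken in $\beta$. Expansion at $\beta=0$ gives
$$W_k(0,\lambda)=\frac{(-1)^{k+1}}{k+1}\,\kappa_2^{(k+3)/2}\,\frac{d}{d\lambda}\frac{\kappa_{k+1}}{\kappa_2^{(k+1)/2}}. \tag{14}$$
By hypothesis this is a nonzero polynomial for some $k$. So for all but finitely many $\lambda$, the analytic function $y'/e'$ of $\beta$ is not constant. For these $\lambda$, $W_2=e'^2(y'/e')'$ has isolated zeros, and at every $\beta$ some $W_k$ is nonzero.

Fix a closed rectangle in the $(\beta,\lambda)$ plane on which $W_k\ne0$, and fix $\tau>0$. Call $(\beta,\lambda,t)$ *resonant* if $(\beta,\lambda)$ lies in the rectangle, $t_0\le t\le\ell$, and $\eta_\ell(t)\le\ell^{-\tau}$.

**Proposition 3.** Let $\varepsilon>0$ be small and $\ell$ large. For each integer $1\le m\le\ell/t_0$, the couplings of the resonant triples with $mt_0\le t\le(m+1)t_0$ lie in $O(\ell^{2+3\varepsilon})$ intervals of length $O(\ell^{k/2-1-\tau+k\varepsilon}/m)$.

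*Proof.* Put $r=\ell^{-1/2-\varepsilon}$ and $M=\ell^{1/2+\varepsilon/2}$, so that $rM\to0$. Divide the rectangle into $O(\ell^{2+2\varepsilon})$ cells of size $r$ in $\beta$ and $r/\ell$ in $\lambda$. Fix one cell, with a point $(\beta_0,\lambda_0)$ and coupling interval $L$.

By Rellich's theorem, the levels $E_j(\lambda)$ and their eigenvectors can be chosen analytic. The derivative $\dot E_j$ is the diagonal element of $H^1$. Call the Gibbs weights $P_{b,\lambda}$ *admissible* if $\lambda\in L$ and $|b-\beta_0|\le C_0r$, where $C_0$ is a large constant. Let $\bar E$ and $\bar Y$ be the means of $H(\lambda_0)$ and $H^1$ at $(\beta_0,\lambda_0)$.

*Step 1: typical levels move together.* Varying $\lambda$ in $L$ changes each level by $O(r)$, and each weight by a factor $1+O(r)$. Peierls' inequality gives
$$\sum_je^{-bE_j(\lambda)\pm\dot E_j(\lambda)/\sqrt\ell}\le\operatorname{Tr}e^{-bH(\lambda)\pm H^1/\sqrt\ell}\le CZ_\ell(b,\lambda)\,e^{\pm\bar Y/\sqrt\ell}.$$
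The last step uses the bounded second derivatives supplied by Lemma 2. Hence $P[\exp(|\dot E_j(\lambda)-\bar Y|/\sqrt\ell)]\le C$ for every admissible $P$ and every $\lambda\in L$. The same bound holds for $|E_j(\lambda_0)-\bar E|$.

Call $j$ *typical* if $|E_j(\lambda_0)-\bar E|\le M$ and the average of $|\dot E_j-\bar Y|$ over $L$ is at most $M$. By the inequalities of Jensen and Markov, the other indices have total weight at most $C\exp(-\ell^{\varepsilon/2})$. On typical indices all admissible weights agree up to a factor $1+o(1)$, because $rM$ and $\ell r^2$ tend to zero. For typical $j$, $t\le\ell$ and $\lambda\in L$,
$$tE_j(\lambda)=tE_j(\lambda_0)+t(\lambda-\lambda_0)\bar Y+O(rM). \tag{15}$$

*Step 2: resonant times cluster.* For a resonant triple in the cell, write $tE_j(\lambda)=\theta+2\pi n_j+u_j$ with $n_j\in\mathbb Z$ and $|u_j|\le\pi$. By (13) and Step 1,
$$P[|u|]\le C\ell^{-\tau}$$
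for every admissible $P$.

Take a second resonant triple in the cell, marked by primes. By (15), $|\varphi_\ell(t-t')|=1-o(1)$ at $(\beta_0,\lambda_0)$. If $|t-t'|\le t_0$, then (10) forces $|t-t'|\le\ell^{-1/2}$. So the resonant times of the cell in $[mt_0,(m+1)t_0]$ lie in $O(\ell^\varepsilon)$ intervals of length $r$.

*Step 3: the spectrum is frozen.* Suppose now that $|t-t'|\le r$, and put $\Delta_j=t'E_j(\lambda')-tE_j(\lambda)$. By (15), $\Delta_j$ is constant up to $o(1)$ on typical indices.

There are typical indices with $|u_j|,|u_j'|\le1$. On these, the integer $n_j'-n_j$ takes a single value $n_*$, because $2\pi>4+o(1)$. Put $\Delta_*=\theta'-\theta+2\pi n_*$. For these indices $\Delta_j-\Delta_*=u_j'-u_j$. For the remaining typical indices, $|\Delta_j-\Delta_*|\le3\le3(|u_j|+|u'_j|)$. For atypical indices, $|\Delta_j-\Delta_*|\le C\ell^2$. Altogether,
$$P[|\Delta-\Delta_*|]\le C\ell^{-\tau} \tag{16}$$
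for every admissible $P$.

*Step 4: a frozen spectrum fixes the coupling.* Define
$$G(b)=-\frac tb\ln\frac{Z_\ell(bt'/t,\lambda')}{Z_\ell(b,\lambda)},$$
extended continuously to $b=0$. The ratio equals $P_{b,\lambda}[e^{-b\Delta/t}]$, and its inverse equals $P_{bt'/t,\lambda'}[e^{b\Delta/t}]$. By Jensen's inequality, $G(b)$ lies between the means of $\Delta$ under these two weights. Both are admissible for $\beta_0\le b\le\beta_0+kr$, since $t\ge t_0$. So $|G-\Delta_*|\le C\ell^{-\tau}$ on this interval. Finite differences with step $r$ give points $b_1,b_k$ in it with
$$|G'(b_1)|\le C\ell^{-\tau}/r,\qquad |G^{(k)}(b_k)|\le C\ell^{-\tau}/r^k .$$

On the other hand, interpolating linearly between $H(\lambda)$ and $(t'/t)H(\lambda')$ gives the identity
$$G(b)/\ell=(t'-t)\,\bar e(b)+t'(\lambda'-\lambda)\,\bar y(b).$$
Here $\bar e$ and $\bar y$ are the thermal means of $H(\lambda)/\ell$ and $H^1/\ell$, averaged along the interpolation. By Lemma 2 they differ from $e(\cdot,\lambda_0)$ and $y(\cdot,\lambda_0)$ by $o(1)$, together with their derivatives.

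The two derivative bounds thus form a linear system for $t'-t$ and $t'(\lambda'-\lambda)$, with determinant $W_k(\beta_0,\lambda_0)+o(1)$. Solving it,
$$t'|\lambda'-\lambda|\le C\ell^{-1-\tau}r^{-k}=C\ell^{k/2-1-\tau+k\varepsilon}.$$
Each cell and each time interval from Step 2 therefore contributes one interval of couplings, of the stated length. ∎

We can now prove Theorem 1. Summing over $m$, the resonant couplings have measure
$$O\big(\ell^{1+k/2-\tau+(k+3)\varepsilon}\ln\ell\big).$$
For $\tau>1+k/2$ and small $\varepsilon$, this is summable over $\ell=2,4,8,\dots$. By the Borel–Cantelli lemma, almost every $\lambda$ is resonant for only finitely many such $\ell$.

For such a $\lambda$, choose a power of two with $n^\gamma\le c\ell<2n^\gamma$. Then (11) gives
$$|\varphi_n(t)|\le\exp\big(-cn^{1-\gamma(1+2\tau)}\big)+Cn\exp(-cn^\gamma)\qquad(t_0\le t\le n^\gamma).$$
Proposition 1 yields (6) for every $\gamma<1/(1+2\tau)$. Letting $\tau$ decrease to $1+k/2$ along a sequence, we obtain every $\gamma<1/(k+3)$.

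Cover the open set $\{W_2\ne0\}$ by the interiors of countably many rectangles contained in it. This proves (a), with $\mathcal E$ the zero set of $W_2(\cdot,\lambda)$.

For (b), note that the resonant couplings lie in $O(\ell^4)$ intervals of length $O(\ell^{k/2-\tau})$. For $\tau>k/2$, those resonant for infinitely many dyadic $\ell$ therefore form a set of Hausdorff dimension at most $4/(\tau-k/2)$. The intersection of these sets over all integers $\tau$ has dimension zero. Take the union over countably many rectangles covering the sets $\{W_k\neq0\}$, and add the finitely many couplings excluded after (14). For any other $\lambda$, a compact $\mathcal B$ is covered by finitely many rectangles, each of which supplies a positive $\gamma$. ∎

### D. Lattices: proof of Theorem 3

We work at $\beta=0$. The consequences of Lemma 2, including (10), hold near $\beta=0$ by the high-temperature cluster expansion [21]. Let the small torus have side $\ell$ and $N=\ell^\nu$ sites.

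In Proposition 2, $\omega$ is now a multiple of the identity. Thus $\tilde S=S$ and $F=\mathbb 1$, and Lemma 1 is not needed. Take $I,B,B^+$ to be cubes. The full exchange on the small torus is a product of $2^\nu$ translates of $S$, so (12) follows from the triangle inequality. We obtain (11) with $n/N$ in place of $n/\ell$.

Proposition 3 uses no geometry, so it holds with $N$ in place of $\ell$. By (14), $W_k(0,\lambda)\ne0$ except at finitely many $\lambda$. Since $\beta$ is fixed, the number of cells is smaller by a factor $r$. So for almost every $\lambda$ and every $\tau>(k+1)/2$, we have $\eta\ge N^{-\tau}$ for $t_0\le t\le\ell$ and all large dyadic $\ell$.

Taking $\ell$ of order $n^\gamma$ with $\nu\gamma(1+2\tau)<1$ gives $|\varphi_n(t)|\le n^{-2}$ for $t_0\le t\le n^\gamma$. In the proof of Proposition 1, Laplace's method now gives
$$g(u)=(2\pi n\kappa_2)^{-1/2}e^{-u^2/2n\kappa_2}+O(1/n)$$
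for all real $u$. This proves (7). ∎

## VII. Verification for spin chains

Let $\sigma^1,\sigma^2,\sigma^3$ be the Pauli matrices, and consider
$$H=-\sum_x\left(\sigma^3_x+K\sigma^1_x\sigma^1_{x+1}+\lambda\sigma^1_x\right),\qquad K\ne0 .$$

For $\lambda=0$ this is the test model of [1]. Dividing the field equally between adjacent bonds gives
$$J=K\sum_x(\sigma^1_x\sigma^2_{x+1}-\sigma^2_x\sigma^1_{x+1}).$$
This commutes with $\sum\sigma^3_x$, and its commutator with $\sum\sigma^1_x\sigma^1_{x+1}$ telescopes to zero. Theorem 2 applies.

For this model the Gaussian sum of [1] has Laplace transform $(2\cosh\beta)^ne^{n\beta^2K^2/2}$. Its fourth cumulant per site is $-2$, whereas the free-fermion solution gives $-2(1+4K^2+K^4)$. At small nonzero energy densities the Gaussian sum is therefore wrong by a factor exponential in $n$, and (5) replaces it.

For $\lambda\neq0$ the chain is not integrable [22]. Here $\kappa_2=1+K^2+\lambda^2$ and $\kappa_3=-6K\lambda^2$. The ratio $\kappa_3/\kappa_2^{3/2}$ depends on $\lambda$, so Theorem 1 applies for every $K\ne0$.

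The XYZ chain $h=\sum_aK_a\,\sigma^a\otimes\sigma^a$ has a conserved energy current [20,23], which is nonzero if two of the $K_a$ are nonzero. Theorem 2 thus covers the Heisenberg chain and all these anisotropic versions, with no exceptional couplings.

## VIII. Discussion and limitations

A hypothesis like that of Theorem 1 is needed. Free spins in the field $\sigma^3+\lambda\sigma^1$ have equally spaced levels for every $\lambda$.

Exceptional couplings are also unavoidable. The classical family $\sum_x(\sigma^3_x\sigma^3_{x+1}+\lambda\sigma^3_x)$ satisfies the hypothesis, but its spectrum lies in a fixed progression when $\lambda$ is rational.

The same family limits the exponent. Its two integer-valued sums have variances $O(n)$ at any temperature. So some level within $O(\sqrt n)$ of the mean energy has Gibbs probability at least $c/n$, and multiplicity at least $c\mathcal D_n/\sqrt n$. Taking $\delta=0$ in (6) forces $T=O(\sqrt n)$. The best exponent in Theorem 1(a) therefore lies between $1/5$ and $1/2$, and we have not determined it.

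Theorem 1 does not certify any individual nonintegrable coupling. Proposition 2 stops at the time a signal needs to cross the ring, so the method cannot go below windows of order $1/n$. Theorem 2 reaches this scale up to a logarithm. Such windows still contain exponentially many levels, and we make no claim about level statistics or the edges of the spectrum.

## IX. Summary

We have given the number of levels of a translation-invariant quantum chain in windows of vanishing width, with the correct prefactor and a remainder that decays as a power of the length. The resolution is $(\ln n)/n$ for chains with a conserved energy current. It is a negative power of $n$ for all couplings of a nondegenerate family outside a set of dimension zero. Both results follow from the bound (11), which controls the complex-temperature partition sum of a long ring by that of a short one.
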